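\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ad}{{\rm ad}\,}
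\newcommand{\Lie}{{\rm Lie}\,}

\title[Characteristic Subvarieties over Quasi-Projective Manifolds]
{Characteristic Subvarieties of Variations of Hodge Structures of
Calabi-Yau Type Over Quasi-Projective Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sheng and Zuo identified the characteristic subvarieties of the
canonical variation of Hodge structures over a bounded symmetric
domain with Mok's characteristic bundles. We remove the homogeneity
assumption for the first characteristic subvariety. For a real
polarized variation of Calabi-Yau type over any quasi-projective
manifold, with Yukawa coupling nondegenerate in degree two, it is
generically the disjoint union of Mok's first characteristic bundles of
the canonical tensor factors. The nondegeneracy is automatic in weight
at most three and cannot be omitted in any higher weight. We also prove
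converses of the Sheng--Zuo theorem, for real and for complex
variations, which use the characteristic subvarieties only as sets and
assume nothing on the Hodge numbers.
\end{abstract}

\maketitle

\section{Introduction}

One would like to recognize from infinitesimal data when a moduli space
of Calabi-Yau manifolds is locally symmetric. The Hodge theoretic
models are the canonical polarized variations of Hodge structures
(PVHS), constructed by B. Gross \cite{G} over tube domains and by M.
Sheng and K. Zuo \cite{SZ} over all irreducible bounded symmetric
domains. The main theorem of \cite{SZ} says that their characteristic
subvarieties $C_k$ are the characteristic bundles $\sS_k$ of N. Mok
\cite{M}. This is a necessary condition for modularity, and it was
applied as such in \cite{GSSZ}. In this paper we determine $C_1$
without assuming that the base or the variation is homogeneous, and we
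examine when the necessary condition is sufficient.

Let $\V$ be a $\C$-PVHS of weight $n$ over $S$, with system of Hodge
bundles $(E=\bigoplus_{p,q\geq 0}E^{p,q},\theta)$. It is of
\emph{Calabi-Yau type} if $E^{n,0}$ has rank one and
$\theta:T_S\to\Hom(E^{n,0},E^{n-1,1})$ is an isomorphism. The images of
the iterated Higgs fields
$$
\theta^k:S^k(T_xS)\longrightarrow\Hom(E^{n,0}_x,E^{n-k,k}_x)
$$
form a graded quotient algebra $A_x=\bigoplus A^k_x$ of the symmetric
algebra, with $A^1_x=T_xS$. By \cite[Lemma 3.2]{SZ}, the $k$-th
characteristic subvariety, which we always regard as a set, has fibers
$$
(C_k)_x=\{[v]\in\P(T_xS)\mid v^{k+1}=0\ \textrm{in}\ A_x\}.
$$
If $\V$ is real, then $E^{0,n}$ has rank one and $v\mapsto v^n$ is the
Yukawa coupling.

\begin{definition}\label{nondeg}
An $\R$-PVHS of Calabi-Yau type is \emph{nondegenerate in degree two}
if, at a general point $x$, no nonzero element of $A^2_x$ is
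annihilated by $A^{n-2}_x$.
\end{definition}

Since the polarization pairs $E^{n-2,2}$ perfectly with $E^{2,n-2}$,
this holds whenever $\theta^{n-2}$ is generically surjective. Thus it
always holds for $n\leq 3$, and it holds in every weight if $E$ is
generated by $E^{n,0}$, as for Calabi-Yau hypersurfaces in projective
space.

The paper is arranged as follows. In \S2 we write the irreducible part
of $\V$ containing $E^{n,0}$ as a tensor product, and single out the
factors which are pulled back from canonical PVHS. Our main result
(Theorem \ref{main}) is proved in \S3: \emph{if $S$ is quasi-projective
and $\V$ is real and nondegenerate in degree two, then over a dense
Zariski open set $C_1$ is exactly the disjoint union of the bundles
$\sS_1$ of the canonical factors.} So a single tangent vector of square
zero at the general point forces a bounded symmetric domain to split
off. Example \ref{lines} shows that the nondegeneracy cannot be omitted
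in any weight $n\geq 4$. In \S4 we enumerate all possibilities in weight
three and prove two converses of the Sheng--Zuo theorem. Under the
hypotheses of the main result, any one nontrivial $C_k$ characterizes
the canonical PVHS (Theorem \ref{single}). Among all $\C$-PVHS of
Calabi-Yau type, the pair $(C_1,C_{r-1})$ characterizes the canonical
PVHS of a domain of rank $r\geq 2$, unless the domain is a tube domain
of rank two (Theorem \ref{complex}).

The closest earlier converse is that of C. Robles \cite{R}, based on
the work of J.-M. Hwang and K. Yamaguchi \cite{HY}. It assumes that the
Hodge numbers and all the linear systems defining the $C_k$ are those
of the canonical PVHS. J. M. Landsberg \cite[Theorem 2.6]{L} recognizes
a Hermitian symmetric space from the base locus of the second
fundamental form when the codimension is prescribed. These results are
local, whereas ours use that $S$ is algebraic. R. Friedman and R. Laza
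\cite{FL} obtain Hermitian symmetry when the period image is
semi-algebraic, and classify the resulting variations.

Our proof has a local and a global step. The local step extends to all
weights the theorem of J. M. Landsberg and L. Manivel \cite[\S3]{LM}
that a line osculating a Legendrian variety to order two at a general
point is contained in it. The global step is a statement of
Ax--Lindemann type (cf.\ \cite{BT}), which we prove by the method of D.
Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo \cite{BCFN}. It
needs no integral structure. Recently T. Hu, M. Shi, C. Yu and K. Zuo
\cite{HSYZ} applied the Ax--Schanuel theorem to Weil--Petersson totally
geodesic loci in Calabi-Yau moduli. For moduli spaces of threefolds, the
alternative in Corollary \ref{three} can also be obtained by combining
their results with \cite{LM}.

\section{The Hermitian Factors of a PVHS of Calabi-Yau Type}

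Let $D$ be an irreducible bounded symmetric domain of rank $r$, with
isotropy group $K$ at the origin. There are root vectors
$\epsilon_1,\dots,\epsilon_r\in T_0D$ such that each $v\in T_0D$ is
$K^{\C}$-conjugate to $\epsilon_1+\cdots+\epsilon_k$ for exactly one
$k=\rk(v)$. Mok's bundle $\sS_k(D)$ consists of the directions of rank
at most $k$. The fiber of $\sS_1(D)$ is smooth and irreducible and spans
$\P(T_0D)$, and its projective type determines $D$ (see \cite[Chapter 6
and Appendix III]{M}). The canonical PVHS is the homogeneous PVHS
attached to the fundamental weight $\varpi$ of the special node of $D$.

\begin{theorem}[{\cite[Theorems 2.2 and 3.3]{SZ}}]\label{SZ}
The canonical PVHS is of Calabi-Yau type and of weight $r$. In its
algebra $A_0$ one has $v^k\neq 0$ if and only if $k\leq\rk(v)$.
\end{theorem}

From now on $S$ is a connected quasi-projective manifold of dimension
$d\geq 1$, and ``general'' refers to the Zariski topology. We use two
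standard facts about a $\C$-PVHS over such a base.
\begin{itemize}
\item The flat bundle has an algebraic structure for which the
connection $\nabla$ and the Hodge filtration $F^{\bullet}$ are algebraic.
\item The monodromy representation is semisimple, and the Hodge
components of a global flat section are flat.
\end{itemize}
For summands of integral variations see \cite{Sch,De}; in general see
\cite{Mo,SS,Dg}.

We identify $E$ with the flat bundle by the Hodge decomposition, and let
$h$ act on $E^{p,q}$ as multiplication by $p$. Let $G$ be the identity
component of the Zariski closure of the monodromy group. It is
reductive, so $\fg=[\Lie G,\Lie G]$ is a local system of semisimple Lie
subalgebras of $\End(\V)$. The next lemma is well known and does not
require Calabi-Yau type.

\begin{lemma}\label{higgs}
The operator $\ad h$ defines a grading $\fg=\bigoplus\fg^k$, and
$\theta(T_S)\subset\fg^{-1}$.
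\end{lemma}

\begin{proof}
After a finite \'etale cover the monodromy is Zariski dense in $G$.
Being reductive, $G$ is the pointwise stabilizer of its invariant
tensors. In a flat trivialization, $h_x$ preserves the spaces of
invariant tensors and acts on them independently of $x$. Hence the
one-parameter group $t^{h_x}$ normalizes $G$, and $h_x-h_y\in\Lie G$.
This connected group acts trivially on the torus $G/[G,G]$, so
$[h,\Lie G]\subset\fg$. Finally $\nabla^{1,0}h=[\theta,h]=\theta$. Thus
$\theta$ takes values in $\Lie G$, and then $\theta=[\theta,h]$ takes
values in $\fg$.
\end{proof}

Now let $\V$ be of Calabi-Yau type, and let $e$ span $E^{n,0}_x$. The
parabolic subalgebra $\fg^{\geq 0}$ preserves $\C e$, so $e$ generates
an irreducible graded $\fg$-module. By Lemma \ref{higgs} these modules
form a flat subbundle. We obtain an irreducible sub-PVHS $\V_0$, the
\emph{principal part} of $\V$. It is of Calabi-Yau type and has the
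same algebras $A_x$ as $\V$. From here on $\fg$ denotes the Lie algebra
attached to $\V_0$.

Write $\fg=\bigoplus\fg_i$ as a sum of simple ideals. We pass to a
finite \'etale cover on which the monodromy preserves each $\fg_i$. The
fiber of $\V_0$ is a tensor product $\bigotimes V_i$ of nontrivial
irreducible $\fg_i$-modules. By Schur's lemma $h$ is a scalar plus
$\sum h_i$ with $h_i\in\fg_i$. Hence $e=\bigotimes e_i$, where $e_i$
spans the top eigenspace of $h_i$. Since
$E^{n-1,1}=\theta(T_S)e=\bigoplus\fg_i^{-1}e$, we get a splitting
$$
T_S=\bigoplus_i T_i,\qquad \theta(T_i)e=\fg_i^{-1}e .
$$
Each $T_i$ is nonzero. Otherwise the line $\C e_i$ would be flat, and
$\V_0$ would be reducible.

We call the index $i$ \emph{Hermitian} if $\fg_i^k=0$ for $|k|\geq 2$.
In this case the grading is given by a special node, and $V_i$ has
highest weight $m_i\varpi$ for some $m_i\geq 1$, because
$\fg_i^{\geq 0}$ preserves $\C e_i$. The polarization defines a real
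form of $\fg_i$ with Cartan involution $(-1)^{\ad h_i}$. Let $D_i$ be
the corresponding irreducible bounded symmetric domain. Then
$x\mapsto h_i(x)$ is an equivariant holomorphic map
$p_i:\tilde S\to D_i$ from the universal cover. Its differential
identifies $T_i$ with $\fg_i^{-1}=p_i^*T_{D_i}$. So vectors in $T_i$
have a rank, and Mok's bundles define closed subsets
$$
p_i^*\sS_k(D_i)\subset\P(T_i)\subset\P(T_S).
$$

\begin{definition}
A Hermitian index $i$ is \emph{canonical} if $m_i=1$. The factor $V_i$
is then the pull-back under $p_i$ of the canonical PVHS of $D_i$, up to
renumbering the Hodge types. We say that \emph{$\V_0$ is canonical of
type $D$} if there is only one index, it is canonical, and its domain
is $D$. In that case $\tilde S\to D$ is a local biholomorphism.
\end{definition}

\begin{lemma}\label{hermitian}
If $\fg_iF^n_x\subset F^{n-1}_x$ at one point $x$, then $i$ is
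Hermitian.
\end{lemma}

\begin{proof}
Choose a Cartan subalgebra containing $h_i$ and a Borel subalgebra in
$\fg_i^{\geq 0}$ containing it. Let $\alpha$ be the highest root. The
highest weight of $V_i$ is nonzero, so it is positive on the coroot of
$\alpha$. Hence a root vector of $-\alpha$ sends $e$ to a nonzero
vector of $E^{n-k,k}$, where $k=\alpha(h_i)$. Therefore
$\alpha(h_i)\leq 1$. The dimensions of the $\fg_i^k$ do not depend on
$x$.
\end{proof}

\begin{proposition}\label{additive}
Put $\nu(v)=\max\{k\mid v^k\neq 0\}$. If $v=\sum v_i$ with $v_i\in T_i$,
then
$$
\nu(v)=\sum_i\nu(v_i),\qquad
\nu(v_i)=m_i\,\rk(v_i)\ \ \textrm{for Hermitian}\ i.
$$
In particular $C_1\subset\coprod\P(T_i)$. For Hermitian $i$, the set
$C_1\cap\P(T_i)$ is $p_i^*\sS_1(D_i)$ if $i$ is canonical and is empty
otherwise.
\end{proposition}

\begin{proof}
The number $\nu(v)$ is the degree in $t$ of $\exp(t\theta_v)e$. Let
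$\theta_{v,i}$ be the component of $\theta_v$ in $\fg_i$. These
components commute with each other for all $v$, and $\theta_{v_j,i}$
kills $e_i$ for $j\neq i$. Hence
$$
\exp(t\theta_v)e=\bigotimes_i\exp(t\theta_{v_i,i})e_i,
$$
and degrees add. If $i$ is Hermitian, $V_i$ embeds in the $m_i$-th
tensor power of the fundamental representation, and $e_i$ maps to a
power of the highest weight vector. The second formula now follows from
Theorem \ref{SZ}. For the last assertions, note that $\nu(v_i)\geq 1$
whenever $v_i\neq 0$.
\end{proof}

\section{The First Characteristic Subvariety and The Main Result}

\begin{theorem}\label{main}
Let $\V$ be an $\R$-PVHS of Calabi-Yau type of weight $n$ over a
quasi-projective manifold $S$. If $n\geq 4$, assume that $\V$ is
nondegenerate in degree two. Then, after the finite \'etale cover of
\S2, one has over a dense Zariski open subset of $S$
$$
C_1=\coprod_{i\ \mathrm{canonical}}p_i^*\sS_1(D_i).
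$$
In particular, $C_1$ is empty at a general point unless the principal
part of $\V$ has a canonical factor.
\end{theorem}

We first show that the hypotheses are needed.

\begin{example}\label{lines}
Let $S$ be the four-dimensional moduli space of arrangements $L$ of six
ordered lines in general position in $\P^2$. Choose rational numbers
$\alpha_1,\dots,\alpha_6\in(0,1)$ with sum $3$. An eigenspace in the
second cohomology of the associated cyclic covers is a $\C$-PVHS
$\U_\alpha$ with
$$
E^{p,q}=H^q(\P^2,\Omega^p(\log L)(-3)),
$$
see \cite{EV}. Its Higgs field is the cup product with the
Kodaira--Spencer class. As $\Omega^2(\log L)=\sO(3)$, it is of
Calabi-Yau type with Hodge numbers $(1,4,1)$, and $A_x$ does not depend
on $\alpha$. For $\alpha_j=1/2$ the variation is real of weight two.
Hence, for every $\alpha$, the fibers of $C_1$ are smooth quadric
surfaces, as are those of $\sS_1(D^{IV}_4)$.

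Now take
$\alpha=(\frac13,\frac13,\frac13,\frac23,\frac23,\frac23)$. By
Proposition \ref{additive} there is only one factor. If it were
canonical, its domain would be $D^{IV}_4$, and the monodromy would
preserve a nondegenerate quadratic form up to scalars. The spectrum of
each monodromy operator would then be stable under some map
$t\mapsto c/t$. But consider the divisor where three lines with
exponents $\frac13,\frac13,\frac23$ meet. The local monodromy there is,
up to a scalar, a complex reflection with eigenvalue
$\exp(\pm2\pi\sqrt{-1}\cdot\frac43)$ (cf.\ \cite{MSTY}), and its spectrum
has no such symmetry. So Theorem \ref{main} fails for complex
variations.

For $n\geq 4$, renumber the Hodge types of $\U_\alpha$ as $(n,0)$,
$(n-1,1)$, $(n-2,2)$. Then $\U_\alpha\oplus\overline{\U}_\alpha$ is an
$\R$-PVHS of Calabi-Yau type of weight $n$. It has no canonical factor,
and all fibers of its $C_1$ are nonempty.
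\end{example}

We begin the proof with a local study, valid for any $\C$-PVHS of
Calabi-Yau type. Trivialize $\V$ near $x$, with fiber $V$, and let
$\Phi(y)=F^n_y\in\P(V)$. This is an immersion whose affine tangent
spaces are the $F^{n-1}_y$. Choose a basis $b_0,\dots,b_d$ of
$F^{n-1}_x$ with $b_0\in F^n_x$, and a complement $N$ of $F^{n-1}_x$.
There are local coordinates $z$ and a generator of $F^n$ of the form
$$
\Omega(z)=b_0+\sum z_jb_j+f(z),\qquad f(z)\in N.
$$
We identify all tangent spaces with $T=\C^d$. Since $N$ is complementary
to every nearby $F^{n-1}_z$, the product $uw\in A^2_z$ is identified
with $\partial_u\partial_w\Omega=f''(u,w)$. We call a vector $v$ at $z$
\emph{linear} if $f(z+tv)$ is an affine function of $t$. This means that
the image of $\Phi$ contains a germ of a line in the direction $v$.

Let $\sC$ be an irreducible component of $C_1$ which dominates $S$, with
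its reduced structure. At a general point $(x,[v_0])$ the map $\sC\to S$
is smooth. So $v_0$ extends to a holomorphic vector field $v(z)$ with
$[v(z)]\in\sC$. Let $M=M(z)\in\End(T)$ be its Jacobian matrix,
$Mu=\partial_uv$.

\begin{proposition}\label{local}
Under the hypotheses of Theorem \ref{main}, a general point of $\sC$ is
linear.
\end{proposition}

\begin{proof}
For $n=1$ we have $f=0$, so let $n\geq 2$. We may assume that the
condition of Definition \ref{nondeg} holds at all points near $x$.

\medskip
\noindent Claim: at each point $z$ near $x$, the space
$\{u\in T\mid uv=0\ \textrm{in}\ A^2_z\}$ is stable under $M$.

\medskip
\noindent Proof of Claim: Let $Q$ be the flat $(-1)^n$-symmetric
polarization. For constant vectors $a_1,\dots,a_k$ and a subset
$I\subset\{1,\dots,k\}$ with complement $I^c$, put
$$
q(I)=(-1)^{|I^c|}Q(\partial_I\Omega,\partial_{I^c}\Omega),\qquad
\partial_I=\prod_{i\in I}\partial_{a_i}.
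$$
Let $q_i$ be the same expression for the list with $a_i$ omitted. The
Leibniz rule gives
\begin{equation}\label{leibniz}
q(I\cup\{i\})-q(I)=\partial_{a_i}\,q_i(I)\qquad(i\notin I).
\end{equation}
For $k<n$ all $q(I)$ vanish, by Griffiths transversality and the first
bilinear relation. So for $k=n$ the value $q(I)$ is independent of $I$.
It is the Yukawa coupling $Y(a_1,\dots,a_n)$, which vanishes if and only
if $a_1\cdots a_n=0$ in $A^n$.

For $k=n+1$ the right side of (\ref{leibniz}) is therefore
$$
y_i=(\partial_{a_i}Y)(a_1,\dots,\widehat{a_i},\dots,a_{n+1}).
$$
The symmetry of $Q$ gives $q(\emptyset)=-q(\{1,\dots,n+1\})$. Hence
\begin{equation}\label{parity}
2q(I)=\sum_{i\in I}y_i-\sum_{i\notin I}y_i .
\end{equation}
On the other hand, differentiating the identity $Y(v,v,\dots)=0$ gives
\begin{equation}\label{dY}
(\partial_wY)(v,v,\dots)=-2Y(Mw,v,\dots).
\end{equation}

Suppose $uv=0$ at $z$. Apply (\ref{parity}) at $z$ to the list
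$(u,v(z),v(z),\xi_1,\dots,\xi_{n-2})$ with $I=\{1,2\}$. The left side
vanishes because $\partial_I\Omega=f''(u,v)=0$. Clearly $y_2=y_3$. By
(\ref{dY}) we have $y_{3+j}=-2Y(M\xi_j,v,u,\dots)=0$. What remains is
$$
0=y_1=-2Y(Mu,v,\xi_1,\dots,\xi_{n-2}).
$$
Thus $A^{n-2}$ annihilates $(Mu)v$, and so $(Mu)v=0$. The claim is
proved.

\medskip
Now consider $\psi(t,z)=(z+tv,\ f(z)+tf'(z)v)$ with $v=v(z)$. Its
derivative in a direction $u\in T$ is
$$
\bigl((1+tM)u,\ f'(z)(1+tM)u+tf''(u,v)\bigr).
$$
For small $t$ take $u=(1+tM)^{-1}v$. Since $v^2=0$, the claim gives
$f''(u,v)=0$. The derivative is then $(v,f'(z)v)=\partial_t\psi$. So
$\psi$ is constant along the integral curves of $\partial_t-u$, which
are transverse to $t=0$. Hence, near $(0,x)$, the image of $\psi$ lies in
the graph of $f$. In particular $f(x+tv_0)=f(x)+tf'(x)v_0$.
\end{proof}

We turn to the global step. Here $\V$ is any $\C$-PVHS of Calabi-Yau
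type, and we may replace it by $\V_0$. For an irreducible closed
subvariety $X\subset S$, let $\fg_X\subset\fg$ be the Lie algebra of
Lemma \ref{higgs} for the restriction of $\V_0$ to the smooth locus
$X_{\rm sm}$. We shall use that, for a dominant morphism of connected
smooth varieties, the image of the fundamental group has finite index.

\begin{lemma}\label{normal}
There is a countable union $\Sigma$ of proper closed subvarieties of $S$
such that $\fg_X$ is an ideal of $\fg$ whenever $X\not\subset\Sigma$.
\end{lemma}

\begin{proof}
We stratify the Hilbert schemes of a compactification of $S$ and use
generic topological triviality \cite[Corollaire 5.1]{V}. This gives
countably many algebraic families $\sY_j\subset S\times B_j$ such that
every $X_{\rm sm}$ occurs as a fiber, $\sY_j$ and $B_j$ are smooth and
connected, and $\sY_j\to B_j$ is a topological fiber bundle. Let $\Sigma$
be the union of the closures of the images of those $\sY_j$ which do
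not dominate $S$. If $X\not\subset\Sigma$, then $X_{\rm sm}$ is a fiber
of a dominating family $\sY_j$. The image of $\pi_1(X_{\rm sm})$ is
normal in $\pi_1(\sY_j)$, whose image in $\pi_1(S)$ has finite index.
Taking Zariski closures, we see that $G$ normalizes $\fg_X$.
\end{proof}

\begin{proposition}\label{global}
A linear vector at a point $x\notin\Sigma$ lies in the sum of the $T_i$
with $i$ Hermitian.
\end{proposition}

\begin{proof}
Let $c$ be a small disc through $x$, tangent to the given vector, such
that $\Phi(c)$ lies in a line $\ell$. Let $P\to S$ be the algebraic
bundle of all frames $p:V\to\V_y$. It carries the algebraic connection
form $\omega=p^{-1}\nabla p$ and the morphism
$\phi(y,p)=p^{-1}F^n_y\in\P(V)$. In the flat trivialization near $x$,
$$
\omega=p^{-1}dp,\qquad \phi(y,p)=p^{-1}\Phi(y).
$$
Let $W\subset P$ and $X\subset S$ be the Zariski closures of
$\hat c=c\times\{1\}$ and of $c$. They are irreducible, $W$ dominates
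$X$, and $\phi(W)\subset\ell$. Choose a smooth dense Zariski open subset
$W^\circ\subset W$ over $X_{\rm sm}$ on which $\omega|_W$ has constant
rank. It contains all of $\hat c$ except a discrete subset. Fix
$w=(y,1)\in\hat c\cap W^\circ$.

\medskip
\noindent Claim: the space $\fh=\omega(T_wW)$ contains $\fg_X$.

\medskip
\noindent Proof of Claim: Near $w$ the map $p:W^\circ\to GL(V)$ has
constant rank, so its image is a submanifold through $1$. For every
$w'\in\hat c$ near $w$, the space $\omega(T_{w'}W)$ is the tangent space
of this submanifold at $1$, and hence equals $\fh$. These points $w'$
are Zariski dense in $W$, and $\omega$ is algebraic. So
$\omega(T_{w'}W)=\fh$ for all $w'\in W^\circ$. The equation
$d\omega+\omega\wedge\omega=0$ now shows that $\fh$ is a Lie algebra.

The pull-back of $\V$ to $W^\circ$ is the trivial bundle with connection
$d+\omega$. Its monodromy therefore lies in the connected Lie group with
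Lie algebra $\fh$. Let $\bar\fh$ be the Lie algebra of the Zariski
closure of this group. Since $W^\circ$ dominates $X_{\rm sm}$, we get
$\fg_X\subset[\bar\fh,\bar\fh]$. By Chevalley's theorem
\cite[Corollary 7.9]{Bo}, $[\bar\fh,\bar\fh]=[\fh,\fh]\subset\fh$. The
claim is proved.

\medskip
Let $\xi\in\fh$, and choose $a\in T_yS$ with $(a,\xi)\in T_wW$.
Differentiating $\phi(W)\subset\ell$ gives
$$
d\Phi(a)-\xi\cdot\Phi(y)\in T_{\Phi(y)}\ell=d\Phi(T_yc).
$$
Hence $\xi F^n_y\subset F^{n-1}_y$. By the claim this holds for all
$\xi\in\fg_X$. As $x\in X$, Lemma \ref{normal} shows that $\fg_X$ is a
sum of some of the $\fg_i$. By Lemma \ref{hermitian} all these indices
are Hermitian. Lemma \ref{higgs}, applied over $X_{\rm sm}$, gives
$\theta(T_yc)\subset\fg_X$. So $T_yc$ lies in the sum of the Hermitian
$T_i$. It remains to let $y$ tend to $x$.
\end{proof}

\begin{corollary}\label{component}
Let $\V$ be a $\C$-PVHS of Calabi-Yau type, and let $\sC$ be a
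component of $C_1$ which dominates $S$ and whose general point is
linear. Then $\sC$ is contained in the union of the $p_i^*\sS_1(D_i)$
with $i$ canonical.
\end{corollary}

\begin{proof}
By Baire's theorem, the linear points of $\sC$ which do not lie over
$\Sigma$ are dense in $\sC$ for the classical topology. By Propositions
\ref{global} and \ref{additive} they belong to this union, which is
closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The right side is contained in $C_1$ by Proposition \ref{additive}.
Every component of $C_1$ which dominates $S$ is contained in the right
side, by Proposition \ref{local} and Corollary \ref{component}. The
other components lie over a proper closed subvariety of $S$.
\end{proof}

\section{Enumeration in Weight Three and Converses of the Sheng--Zuo Theorem}

\subsection{Weight three}
Here $C_2$ is defined by the Yukawa cubic, and $C_1$ by its partial
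derivatives. No extra hypothesis is needed.

\begin{corollary}\label{three}
Let $\V$ be an $\R$-PVHS of Calabi-Yau type of weight three over a
quasi-projective manifold of dimension $d$. Then either the Yukawa cubic
at a general point is smooth, or all factors of $\V_0$ are Hermitian and
one of the following cases occurs:
$$
\begin{array}{c|c|c}
\prod D_i & d & (C_1)_x\\ \hline
\textrm{ball} & \geq 1 & \P^{d-1}\\
\triangle\times D^{IV}_{d-1} & \geq 2 &
\textrm{a point and a smooth quadric in }\P^{d-2}\\
D^{III}_3 & 6 & \textrm{Veronese surface}\\
D^{I}_{3,3} & 9 & \P^2\times\P^2\\
D^{II}_6 & 15 & Gr(2,6)\\
D^{VI} & 27 & \textrm{Cayley plane}
\end{array}
$$
Here $\triangle$ is the disc, $D^{IV}_1=\triangle$ and
$D^{IV}_2=\triangle^2$.
\end{corollary}

\begin{proof}
Suppose that $C_1$ dominates $S$. By Theorem \ref{main} there is a
canonical factor. The irreducible local systems $\V_0$ and
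$\overline{\V}_0$ contain $F^2$ and $\overline{F^2}$ respectively. So
either $\V_0=F^2$ or $\V_0=\V_{\C}$. In the first case $C_1=\P(T_S)$,
and we get the ball.

In the second case each $V_i$ is self-dual. Hence both extreme
eigenspaces of $h_i$ are lines. The differences $n_i\geq 1$ between the
extreme eigenvalues add up to $3$. If there is one factor, it is
canonical and self-dual, so its domain is a tube domain of rank three.
These are the last four rows. Otherwise some $n_i$ equals $1$, and this
factor is the standard representation of $\mathfrak{sl}_2$. The product
$V'$ of the other factors is then orthogonal, with Hodge numbers
$(1,d-1,1)$. The sum of the other $\fg_j$ lies in $\mathfrak{so}(V')$,
and its parts of degree $\pm1$ have dimension at least $d-1$. It
therefore contains the parts of degree $\pm1$ of $\mathfrak{so}(V')$,
and so it equals $\mathfrak{so}(V')$. This is the second row.
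\end{proof}

The domains in the table are those which appear in the classification
of \cite{FL}. Here is an application in arbitrary weight.

\begin{example}
Let $R$ be the Jacobian ring of a general hypersurface of degree $n+2$
in $\P^{n+1}$, with $n\geq 3$. Over an \'etale chart of the moduli space
one has $A^k=R_{k(n+2)}$, which is nondegenerate in degree two by
Macaulay's theorem. By \cite{Be}, $\fg$ is the full symplectic or
orthogonal algebra. Thus $\fg F^n\supset F^1$, and the only factor is
not Hermitian. Theorem \ref{main} shows that no nonzero element of
$R_{n+2}$ has square zero. For the Fermat quintic, $x_0^3x_1^2$ has
square zero. So the restriction to an open subset in Theorem \ref{main}
is necessary.
\end{example}

\subsection{The converse for real variations}
An isomorphism between subsets of $\P(T_xS)$ and of $\P(T_0D)$ will
always mean one induced by a linear isomorphism $T_xS\simeq T_0D$.

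\begin{theorem}\label{single}
Let $\V$ be as in Theorem \ref{main}, let $D$ be an irreducible bounded
symmetric domain of rank $r$, and fix $k$ with $1\leq k\leq r-1$. Then
$\V_0$ is canonical of type $D$ if and only if
$(C_k)_x\simeq\sS_k(D)_0$ at a general point $x$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{SZ}. Conversely, identify $(C_k)_x$ with
$\sS_k(D)_0$. This is a proper subset of $\P(T_xS)$, so $k+1\leq n$. Let
$v_1,\dots,v_k$ have rank one. By Theorem \ref{SZ}, each combination
$\sum t_jv_j$ has rank at most $k$. Hence $(\sum t_jv_j)^{k+1}=0$ in
$A_x$, and so $v_1^2v_2\cdots v_k=0$. Vectors of rank one span $T_xS$.
Thus $v_1^2$ is annihilated by $A^{k-1}_x$, and therefore by
$A^{n-2}_x$. It follows that $v_1^2=0$.

So $(C_1)_x$ contains $\sS_1(D)_0$, which is irreducible and spans. By
Theorem \ref{main}, $\V_0$ is canonical of some type $D'$, and then
$\sS_k(D')_0=\sS_k(D)_0$. For $j$ smaller than the rank, the singular
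locus of $\sS_j$ is $\sS_{j-1}$. Taking singular loci repeatedly gives
$\sS_1(D')_0=\sS_1(D)_0$, and hence $D'=D$.
\end{proof}

\subsection{The converse for complex variations}
The canonical PVHS of a domain which is not of tube type is not real.
The next theorem covers these domains, and requires no nondegeneracy.

\begin{theorem}\label{complex}
Let $D$ be an irreducible bounded symmetric domain of rank $r\geq 2$
which is not a tube domain of rank two. Let $\V$ be any $\C$-PVHS of
Calabi-Yau type over a quasi-projective manifold. Then $\V_0$ is
canonical of type $D$ if and only if, at a general point $x$,
$$
\bigl((C_1)_x,(C_{r-1})_x\bigr)\simeq
\bigl(\sS_1(D)_0,\sS_{r-1}(D)_0\bigr).
$$
\end{theorem}

\begin{proof}
Only sufficiency needs proof. Let $\sC$ be the component of $C_1$ which
dominates $S$. Its general fiber is irreducible and spans the tangent
space. By Corollary \ref{component} and Proposition \ref{additive}, it
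is enough to show that a general point of $\sC$ is linear.

Choose $v(z)$ and $M$ as in \S3, and put $s=Mv$. Let $Z\subset T$ be the
cone over the fiber of $\sC$, and let $\hat T$ be its tangent space at
$v$. We use the decomposition $T=\C v\oplus\sH\oplus\sN$ attached to the
rank one vector $v=\epsilon_1$ (see \cite{M}). It has the following
properties.
\begin{itemize}
\item $\hat T=\C v\oplus\sH$. Near $v$, the cone $Z$ consists of the
multiples of the vectors $v+u+\beta(u,u)$ with $u\in\sH$, where
$\beta:S^2\sH\to\sN$ is linear and surjective.
\item $\sN$ is the tangent space of an irreducible subdomain of rank
$r-1$. Its complexified isotropy group fixes $v$, preserves the
decomposition, and brings each nonzero vector of $\sN$ to the form
$\epsilon_2+\cdots+\epsilon_j$.
\end{itemize}
All elements of $Z$ have square zero. Expanding $(v+u+\beta(u,u))^2=0$
gives
\begin{equation}\label{relations}
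v\hat T=0,\qquad \hat T\hat T=vT\qquad\textrm{in}\ A^2.
\end{equation}
Next, extend $u\in\hat T$ to a holomorphic vector field which is tangent
to the cone $Z$ at $v(z)$ for each $z$. Differentiate $f''(v,u)=0$ along
$v$, and $f''(v,v)=0$ along $u$:
$$
f'''(v,v,u)+f''(s,u)+f''(v,\partial_vu)=0,\qquad
f'''(v,v,u)+2f''(v,Mu)=0 .
$$
Subtracting, we obtain
\begin{equation}\label{focal}
s\hat T\subset vT\qquad\textrm{in}\ A^2.
\end{equation}

\medskip
\noindent Claim: $s\in\hat T$.

\medskip
The claim finishes the proof. Indeed, $(v,s)$ is tangent at $(z,v)$ to
the cone over $\sC$. By the claim, so is $(v,0)$. This holds at all
nearby points of that cone, so the flow $(z,v)\mapsto(z+tv,v)$ preserves
it. Hence $f''(v,v)$ vanishes along $z+tv$, and $v$ is linear.

\medskip
\noindent Proof of Claim: Suppose $s\notin\hat T$. By
(\ref{relations}), the condition (\ref{focal}) depends only on $s$
modulo $\hat T$. So we may assume $s=\epsilon_2+\cdots+\epsilon_j$ with
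$j\geq 2$.

Let first $r\geq 3$. In $A^3$ we have
$svT=s\hat T\hat T\subset vT\hat T=0$. Since $\epsilon_i^2=0$ for all
$i$, this gives
$$
(\epsilon_1+\cdots+\epsilon_r)^r=r!\,\epsilon_1\cdots\epsilon_r
=r!\,vs\,\epsilon_3\cdots\epsilon_r=0 .
$$
This contradicts $C_{r-1}=\sS_{r-1}$.

Now let $r=2$. Then $\sN\setminus\{0\}$ is a single orbit and consists
of vectors of rank one. Let $B$ be the quotient of $S^2T$ by the span of
the squares of elements of $Z$, and let $\pi:B\to A^2$ be the
projection. The relations (\ref{relations}) already hold in $B$. The set
$\Gamma\subset B$ of all squares is the union of the spaces $v'T$ with
$v'\in Z$, so it is a closed cone. As $C_1=\sS_1$, the kernel of $\pi$
meets $\Gamma$ only in $0$. Hence $\pi|_\Gamma$ is finite.

Let $\Gamma'\subset\Gamma$ be the closure of the set of squares of
elements of $\hat T+\C s$. It is irreducible. It contains $vT$, because
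$u^2=-2v\beta(u,u)$ and, by equivariance, $\beta(u,u)$ takes every value
in $\sN$. By (\ref{relations}), (\ref{focal}) and $s^2=0$, we have
$\pi(\Gamma')\subset\pi(vT)$. Thus $\dim\Gamma'\leq\dim vT$, and so
$\Gamma'=vT$. In other words, $s\hat T\subset vT$ holds in $B$.

By transitivity on $\sN\setminus\{0\}$ it follows that
$T\hat T\subset vT$ in $B$. The equivariant map $[v']\mapsto v'T$
therefore has zero differential and is constant. Since $Z$ spans $T$, we
get $B=vT$, and so $\dim B\leq\dim\sN$. Now $\dim B$ is the number of
independent quadrics containing $Z$, and $\dim\sN$ is the codimension of
$Z$. For the domains of rank two which are not of tube type these
numbers are as follows:
$$
\begin{array}{c|c|c|c}
D & \sS_1 & \dim B & \dim\sN\\ \hline
D^{I}_{2,q},\ q\geq 3 & \P^1\times\P^{q-1} & q(q-1)/2 & q-1\\
D^{II}_5 & Gr(2,5) & 5 & 3\\
D^{V} & \textrm{spinor tenfold} & 10 & 5
\end{array}
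$$
In each case $\dim B>\dim\sN$, a contradiction.
\end{proof}

Example \ref{lines} shows that Theorem \ref{complex} is false for the
rank two tube domain $D^{IV}_4$. For real variations, the tube domains
of rank two are covered by Theorem \ref{single}. We do not know whether
nondegeneracy can be dropped from Theorem \ref{main} when $\V_0$ itself
is real, nor whether $C_1$ alone suffices in Theorem \ref{complex} when
$r\geq 3$.

\end{document}
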